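\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Borsuk--Ulam argument for the Toda system]{A Borsuk--Ulam argument for the Toda system on compact surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $SU(3)$ Toda system on a closed orientable surface, with arbitrary smooth positive weights and with parameters $\rho_1\in(4k\pi,4(k+1)\pi)$, $\rho_2\in(4\pi,8\pi)$. Jevnikar, Kallel and Malchiodi proved that it always has a solution. We give a short proof of their theorem, based on a quaternionic moment map and on a lemma of Borsuk--Ulam type. It needs neither scaling-invariant inequalities, nor multi-scale test functions, nor any computation of homology.
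\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\Sg,g)$ be a compact, connected, orientable surface without boundary, of area one. This paper deals with the \emph{Toda system}
\begin{equation}\label{toda}
\left\{
\begin{aligned}
-\Delta u_1&=2\rho_1\left(\frac{h_1e^{u_1}}{\int_\Sg h_1e^{u_1}}-1\right)-\rho_2\left(\frac{h_2e^{u_2}}{\int_\Sg h_2e^{u_2}}-1\right),\\
-\Delta u_2&=2\rho_2\left(\frac{h_2e^{u_2}}{\int_\Sg h_2e^{u_2}}-1\right)-\rho_1\left(\frac{h_1e^{u_1}}{\int_\Sg h_1e^{u_1}}-1\right),
\end{aligned}
\right.
\end{equation}
with smooth positive weights $h_1,h_2$ and positive parameters $\rho_1,\rho_2$. It describes holomorphic curves in projective space, as well as vortices in non-abelian Chern--Simons theory; see \cite{jw,tar}.

After subtracting averages, the solutions are the critical points of
\begin{equation}\label{J}
J(u)=\int_\Sg Q(u)-\sum_{i=1}^2\rho_i\log\int_\Sg h_ie^{u_i},\qquad
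Q(u)=\frac13\left(|\n u_1|^2+|\n u_2|^2+\n u_1\cdot\n u_2\right),
\end{equation}
on the space $X$ of pairs $u=(u_1,u_2)$ of $H^1$ functions with zero average. The basic estimate for $J$ is the Moser--Trudinger inequality of Jost and Wang \cite{jw}:
\begin{equation}\label{jw}
4\pi\sum_{i=1}^2\log\int_\Sg e^{u_i-\ov u_i}\le\int_\Sg Q(u)+C\qquad\text{for all }u\in H^1(\Sg)\times H^1(\Sg).
\end{equation}
It yields a minimizer when $\rho_1,\rho_2<4\pi$. As soon as one parameter exceeds $4\pi$ we have $\inf J=-\infty$, and one looks for saddle points by studying the low sublevels of $J$.

For the scalar mean field equation this program was completed in \cite{dja}. By an inequality going back to Chen and Li \cite{cl}, low energy forces the mass to gather near a bounded number of points, and the space of such configurations is not contractible. Malchiodi and Ndiaye \cite{mn} carried this over to \eqref{toda} for $\rho_2<4\pi$. When both parameters exceed $4\pi$, the two components may concentrate at one and the same point. Malchiodi and Ruiz \cite{mr} treated $\rho_1,\rho_2\in(4\pi,8\pi)$ by comparing the two scales of concentration. In positive genus, Battaglia, Jevnikar, Malchiodi and Ruiz \cite{bjmr} reached all $\rho_i\notin4\pi\N$ by keeping the components on two disjoint non-contractible curves. The sphere has no such curves, and it is the hard case of the following result of Jevnikar, Kallel and Malchiodi \cite{jkm}.

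\begin{thm}\label{main}
Let $\Sg$ have any genus, let $h_1,h_2$ be smooth and positive, and let $k\ge0$ be an integer. If $\rho_1\in(4k\pi,4(k+1)\pi)$ and $\rho_2\in(4\pi,8\pi)$, then \eqref{toda} is solvable.
\end{thm}

\begin{rem}
The theorem cannot be obtained from the Leray--Schauder degree of \eqref{toda}. This degree was computed for $\rho_2<8\pi$ in \cite{llwy}, and recently for all $\rho_i\notin4\pi\N$ in \cite{llwyz}. On the sphere, in the above range, it is the coefficient of $x^ky$ in $(1-x)(1-y)(1-xy)^2$, which vanishes for $k\ge3$.
\end{rem}

The proof in \cite{jkm} models the low sublevels on a subset of a topological join. This takes a scaling-invariant improvement of \eqref{jw}, test functions with several nested scales, and the homology of configuration spaces and of symmetric products. Our purpose is to prove Theorem \ref{main} without any of these.

The idea is that, although the weights have no symmetry, an isometry of $\Sg$ changes $J$ only by a \emph{bounded} amount, which is harmless at very low levels. Take for instance the round sphere and $k=1$. If there were no solution, every sphere in a sublevel of $J$ would bound a ball in that sublevel. Cell by cell, we could then map $\Sp^6$ into an arbitrarily low sublevel, equivariantly with respect to the antipodal maps of $\Sp^6$ and $\Sg$. By the Borsuk--Ulam theorem, at some point of the image both $e^{u_1}$ and $e^{u_2}$ would have center of mass at the origin. But on such pairs $J$ is bounded below. Three ingredients extend this argument to every $k$.

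\smallskip
$\bullet$ We place the sphere inside the quaternions, and replace the center of mass of $e^{u_1}$ by its first $k$ moments. Their vanishing forces the mass to spread over $k+1$ points, and this bounds $J$ from below (Proposition \ref{lower}).

$\bullet$ We use a group of four isometries. The invariant moments all belong to the first component, and they are realized by standard bubbles on a great circle (Proposition \ref{test}). Thus we never have to make both components concentrate at the same point.

$\bullet$ All the remaining moments are taken care of by a count of zeros modulo two (Lemma \ref{bu}).
\smallskip

The same moments and test functions settle the case of positive genus in a few lines, so we do not rely on the existence theorem of \cite{bjmr}. The only results on the Toda system that we quote are \eqref{jw} and the compactness of solutions (Theorem \ref{compact}), both of which are also used in \cite{jkm}.

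Several of the tools have earlier sources. The closest is the work of Bartolucci and Malchiodi \cite{bama} on singular Liouville equations, where complex moments on a circle serve both to bound the energy and to parametrize test functions; for vanishing moments on the sphere see also \cite{aubin,ch}. The two curves used in positive genus, and the way the bubbles are coupled, come from \cite{bjmr}. Playing the contractibility of a space against the topology of its fixed points is the principle of Smith theory \cite{bredon}. Our contribution is to apply this principle to the nearly invariant functional $J$, through the quaternionic moment map.

Section \ref{s:prel} contains a deformation lemma and the Chen--Li inequality for the system, with proofs. The moment map is introduced in Section \ref{s:mom} and the test functions in Section \ref{s:test}. Section \ref{s:proof} concludes the argument.

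\medskip
\begin{center}\textbf{Notation}\end{center}
\smallskip

\noindent We set $k_1=k$ and $k_2=1$, so that from now on
\[
4k_i\pi<\rho_i<4(k_i+1)\pi,\qquad i=1,2.
\]
Integrals with no measure indicated are taken with respect to $dV_g$, the average of $f$ is $\ov f$, and $d$ is the geodesic distance. The space $X$ is a Hilbert space with norm $\|u\|^2=2\int_\Sg Q(u)$, equivalent to the $H^1$ norm. To $u\in X$ we attach the probability measures
\[
\mu_i(u)=\frac{e^{u_i}\,dV_g}{\int_\Sg e^{u_i}},\qquad i=1,2,
\]
which do not involve the weights. The constant $C$ may change from line to line.

\section{Preliminaries}\label{s:prel}

\noindent The compactness result below rests on the blow-up analysis of \cite{jlw}. It is Theorem 1.2 in \cite{bm}.

\begin{thm}[\cite{bm,jlw}]\label{compact}
Fix $g,h_1,h_2$, and let $\rho_1,\rho_2$ range in a compact subset of $(0,\infty)\setminus4\pi\N$. Then the corresponding solutions $u\in X$ of \eqref{toda} form a bounded set.
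\end{thm}

\subsection{A deformation lemma}
Write $J(u)=\frac12\|u\|^2-N(u)$. The functional $N$ is of class $C^1$, and it is convex by H\"older's inequality. If $u^n\rightharpoonup u$ in $X$, then $e^{u^n_i}\to e^{u_i}$ in $L^2$ by \eqref{jw} and Rellich's theorem. Hence the gradient $T=\n N$ maps weakly convergent sequences to strongly convergent ones. The equation $tu=T(u)$ is the weak form of \eqref{toda} with parameters $\rho_i/t$, and its solutions are smooth by elliptic regularity.

The next statement is a form of Lucia's deformation lemma \cite{lucia}, which in turn comes from Struwe's monotonicity method \cite{struwe}. Convexity allows a short proof.

\begin{lem}\label{fill}
Suppose that \eqref{toda} has no solution. Let $a\in\R$, and let $D$ be a closed ball of finite dimension, possibly zero. Then every continuous map $\phi:\partial D\to\{J<a\}$ extends to a continuous map $D\to\{J<a\}$.
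\end{lem}

\begin{proof}
There is $\e\in(0,1]$ such that
\begin{equation}\label{nosol}
tu\ne T(u)\qquad\text{for all }u\in X,\ t\in[1,1+\e].
\end{equation}
Otherwise $t_nu^n=T(u^n)$ with $t_n\to1$; the sequence $u^n$ is bounded by Theorem \ref{compact}, and a weak limit point solves \eqref{toda}.

Put $J_t(u)=\frac t2\|u\|^2-N(u)$. Let $W(u)$ be the point of least norm on the segment
\[
\{\n J_t(u)=tu-T(u)\ :\ t\in[1,1+\e]\}.
\]
The map $W$ is continuous, and $\langle\n J_t(u),W(u)\rangle\ge\|W(u)\|^2$ for all these $t$. As $N$ is convex and $t\le2$, for $s\in[0,\frac12]$ we get
\begin{equation}\label{descent}
J_t(u-sW(u))\le J_t(u)-s\|W(u)\|^2+\frac{ts^2}2\|W(u)\|^2\le J_t(u)-\frac s2\|W(u)\|^2.
\end{equation}
So the map $A(u)=u-\frac12W(u)$ increases neither $J$ nor $J_{1+\e}$, and its restriction to $\{J<a\}$ is homotopic to the identity within this set.

Extend $\phi$ to a continuous map $D\to X$, and choose $b>a$ with $J_{1+\e}\le b$ on $\phi(D)$. On the ball $\{\frac\e2\|u\|^2\le b-a\}$ we have $\|W\|\ge\kappa$ for some $\kappa>0$. Indeed, if $t_nu^n-T(u^n)\to0$ with $u^n$ bounded and $t_n\in[1,1+\e]$, a weak limit point would contradict \eqref{nosol}.

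Let now $u\in\phi(D)$, and suppose that the $n$-th iterate satisfies $J(A^nu)\ge a$. Then for all $j\le n$
\[
\frac\e2\|A^ju\|^2=J_{1+\e}(A^ju)-J(A^ju)\le b-a,
\]
and \eqref{descent} gives $a\le J(A^nu)\le b-n\kappa^2/4$. For large $n$ this is impossible, so $A^n\circ\phi$ maps all of $D$ into $\{J<a\}$. Since $\phi|_{\partial D}$ is homotopic in $\{J<a\}$ to $A^n\circ\phi|_{\partial D}$, it extends over $D$ as well.
\end{proof}

\subsection{An improved inequality}
We next show that $J$ is bounded below when the masses are spread. This is known \cite{cl,mn,mr,bjmr}, and we recall the usual localization argument.

\begin{lem}\label{spread}
Let $u^n\in X$ satisfy $\mu_i(u^n)\rightharpoonup\mu_i$, where $\supp\mu_i$ has at least $k_i+1$ points, $i=1,2$. Then the sequence $J(u^n)$ is bounded below.
\end{lem}

\begin{proof}
Pick $Z_i\subseteq\supp\mu_i$ with exactly $k_i+1$ points. For $p\in Z_1\cup Z_2$ take smooth functions $0\le\chi_p\le1$ with pairwise disjoint supports, such that $\chi_p=1$ on an open disc $D_p\ni p$. Let $u=u^n$ with $n$ large; no constant below depends on $n$. We have
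\begin{equation}\label{mass}
\mu_i(u)(D_p)\ge C^{-1}\qquad\text{for }p\in Z_i.
\end{equation}
Let $\beta=\max_i\frac{\rho_i}{4(k_i+1)\pi}<1$, and fix $\eta>0$ with $\beta(1+2\eta)<1$. Split $u=v+w$, where $v_i$ is the projection of $u_i$ on the eigenspaces of $-\Delta$ with eigenvalues at most $\Lambda$. Then
\[
\|v\|_{L^\infty}\le C_\Lambda\|u\|,\qquad\|w\|\le\|u\|,\qquad\|w\|_{L^2}^2\le C\Lambda^{-1}\|u\|^2.
\]
We can therefore fix $\Lambda$ so large that
\[
\sum_p\int_\Sg Q(\chi_pw)\le(1+\eta)\int_\Sg Q(w)+C_\eta\|w\|_{L^2}^2\le\frac{1+2\eta}2\|u\|^2.
\]
The quantity $\log\int_\Sg\exp(\chi_pw_i-\ov{\chi_pw_i})$ is always nonnegative, by Jensen's inequality. For $p\in Z_i$, restricting the integral to $D_p$ and using \eqref{mass}, we see that it is at least $\log\int_\Sg e^{u_i}-C\|u\|-C$. Applying \eqref{jw} to each pair $\chi_pw$ and summing over $p$, we obtain
\[
\sum_{i=1}^24(k_i+1)\pi\log\int_\Sg e^{u_i}\le\frac{1+2\eta}2\|u\|^2+C\|u\|+C.
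\]
Both logarithms are nonnegative, so $J(u)\ge\frac12\bigl(1-\beta(1+2\eta)\bigr)\|u\|^2-C\|u\|-C\ge-C$.
\end{proof}

\section{A moment map}\label{s:mom}

\subsection{Construction}\label{ss:constr}
Let $\HH$ denote the quaternions, with basis $1,\mathbf i,\mathbf j,\mathbf k$, and let $\C=\operatorname{span}(1,\mathbf i)$. We choose a real subspace $E\subset\HH$, a continuous map $q$ from $\Sg$ to the unit sphere of $E$, and one or two curves $\gamma_i\subset\Sg$, each of which is mapped by $q$ homeomorphically onto the unit circle of $\C$.

\smallskip
\noindent\textbf{Positive genus.} Write $\Sg$ as the connected sum of a torus and another surface. Collapsing the latter gives a continuous map $\Sg\to\Sp^1\times\Sp^1$, which is a homeomorphism over the complement of one point. We take $E=\C$ and let $q$ be the first coordinate of this map. The curves $\gamma_1,\gamma_2$ are the preimages of two distinct circles $\Sp^1\times\{z\}$ missing that point. In particular they are disjoint.

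\smallskip
\noindent\textbf{The sphere.} Here we may assume that $g$ is round. Indeed, by uniformization $g=e^\omega g_0$, with $g_0$ round of area one. Solve $-\Delta_{g_0}\psi=1-e^\omega$, and put $b_1=2\rho_1-\rho_2$, $b_2=2\rho_2-\rho_1$. Then $(u_1,u_2)$ solves \eqref{toda} if and only if $(u_1-b_1\psi,u_2-b_2\psi)$ solves it for the metric $g_0$ and the weights $h_ie^{\omega+b_i\psi}$.

We thus identify $\Sg$, up to a constant factor in the metric, with the unit sphere of $E=\operatorname{span}(1,\mathbf i,\mathbf j)$. We take $q(x)=x$ and $\gamma_1=\Sg\cap\C$. There is no curve $\gamma_2$.

\smallskip
In both cases the powers of $q$ take values in $E$, because $q^2=2(\re q)q-1$. For a probability measure $\mu$ on $\Sg$ and an integer $l\ge0$ set
\[
m_l(\mu)=\left(\int_\Sg q\,d\mu,\ \int_\Sg q^2\,d\mu,\ \dots,\ \int_\Sg q^l\,d\mu\right)\in E^l.
\]
The \emph{moment map} is the continuous map
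\[
F=(F_1,F_2):X\to V:=E^{k_1}\times E^{k_2},\qquad F_i(u)=m_{k_i}(\mu_i(u)).
\]
We regard $V$ as a real Euclidean space.

\subsection{Lower bounds on the functional}

\begin{lem}\label{atoms}
If $m_l(\mu)=0$, then $\supp\mu$ has at least $l+1$ points.
\end{lem}

\begin{proof}
Since $q^{-1}$ is the conjugate of $q$, we have $\int_\Sg q^j\,d\mu=0$ for $1\le|j|\le l$. It follows that the $4(l+1)$ functions $q^je$, with $0\le j\le l$ and $e\in\{1,\mathbf i,\mathbf j,\mathbf k\}$, are orthonormal in the real Hilbert space $L^2(\mu;\HH)$. If $\supp\mu$ has $r$ points, this space has dimension $4r$.
\end{proof}

\begin{pro}\label{lower}
There is $a\in\R$ such that $F$ has no zero in $\{J<a\}$.
\end{pro}

\begin{proof}
Otherwise $F(u^n)=0$ and $J(u^n)\to-\infty$ for some sequence $u^n$. Along a subsequence $\mu_i(u^n)\rightharpoonup\mu_i$, and $m_{k_i}(\mu_i)=0$. By Lemma \ref{atoms}, this contradicts Lemma \ref{spread}.
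\end{proof}

\subsection{Symmetries of the sphere}\label{ss:sym}
When $\Sg$ is the sphere, an element $\theta=(\sigma,\tau)$ of the group $G=\{\pm1\}^2$ acts on it by the isometry
\[
\theta x=\sigma(\re x+\tau\im x),
\]
and on $X$ by $\theta u=u\circ\theta$. The weights are the only part of $J$ which is not invariant. Hence
\begin{equation}\label{K}
J(\theta u)\le J(u)+K\quad\text{for all }\theta\in G,\ u\in X,\qquad K=\sum_{i=1}^2\rho_i\log\frac{\max h_i}{\min h_i}.
\end{equation}
We have $(\theta x)^j=\sigma^j\bigl(\re(x^j)+\tau\im(x^j)\bigr)$. So $F$ is equivariant if $G$ acts on a moment $\xi$ of order $j$ by $\xi\mapsto\sigma^j(\re\xi+\tau\im\xi)$. Separating real from imaginary parts, and even from odd orders, we get an orthogonal splitting
\begin{equation}\label{split}
V=V_0\oplus V_1\oplus V_2\oplus V_3,\qquad(\sigma,\tau)\text{ acting on the summands by }1,\ \sigma,\ \tau,\ \sigma\tau.
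\end{equation}
The fixed space $V_0$ consists of the real parts of the moments of even order. As $k_2=1$, the second component has no such moment, and therefore
\begin{equation}\label{V0}
V_0\subseteq\C^{k_1}\times\{0\}.
\end{equation}
This is the only step where we need $k_2<2$.

\section{Test functions}\label{s:test}

\noindent We parametrize the test functions by their moments, using a classical theorem of Carath\'eodory \cite{car}; see \cite[\S4.1]{gs}.

\begin{thm}[\cite{car}]\label{cara}
For every $\xi\in\C^l\setminus\{0\}$ there is exactly one positive measure $\nu$ on the unit circle, supported on at most $l$ points, such that $\int z^j\,d\nu=\xi_j$ for $j=1,\dots,l$.
\end{thm}

The probability measures supported on at most $k_i$ points of $\gamma_i$ form a compact set in the weak topology. On this set $m_{k_i}$ does not vanish, by Lemma \ref{atoms}, so $|m_{k_i}|\ge C^{-1}$. By Theorem \ref{cara}, $m_{k_i}/|m_{k_i}|$ is a continuous bijection, hence a homeomorphism, from this set onto the unit sphere of $\C^{k_i}$. Consequently each $\xi\in\C^{k_i}\setminus\{0\}$ determines a unique measure $\nu^i_\xi$ in the set, depending continuously on $\xi$, with
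\begin{equation}\label{nu}
m_{k_i}(\nu^i_\xi)=t\,\frac\xi{|\xi|}\qquad\text{for some }t\ge C^{-1}.
\end{equation}
Our space of parameters $c=(c_1,c_2)$ is the following subspace of $V$:
\[
Y=\C^{k_1}\times\C^{k_2}=V\quad\text{in positive genus},\qquad Y=V_0\quad\text{on the sphere}.
\]
By \eqref{V0}, on the sphere we always have $c_2=0$, so that $\gamma_2$ is not needed.

\begin{pro}\label{test}
There is a continuous map $\Phi:Y\to X$ with these properties:
\begin{itemize}
\item[(i)] $J(\Phi(c))\to-\infty$ as $|c|\to\infty$;
\item[(ii)] if $|c|$ is large, then $\langle F_i(\Phi(c)),c_i\rangle>0$ for at least one $i$;
\item[(iii)] on the sphere, $\Phi(c)$ is $G$-invariant for every $c\in Y$.
\end{itemize}
\end{pro}

\begin{proof}
Let $U_i$ be the open $\delta$-neighborhood of $\gamma_i$. We fix $\delta$ below the injectivity radius and, in positive genus, so small that $U_1\cap U_2=\emptyset$. For $s\ge0$ and $y\in\Sg$ consider the truncated logarithm
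\[
w_{s,y}(x)=\min\left\{s,\ \log^+\frac\delta{d(x,y)}\right\}.
\]
In geodesic polar coordinates around $y$ the area element is $r(1+O(r^2))\,dr\,d\vartheta$. Direct integration gives, uniformly in $s$ and $y$,
\begin{equation}\label{w1}
\int_\Sg w_{s,y}\le C,\qquad\int_\Sg|\n w_{s,y}|^2\le2\pi s+C,\qquad\int_{\{d(\cdot,y)<\delta\}}e^{4w_{s,y}}\ge C^{-1}e^{2s},
\end{equation}
and, for each continuous function $f$ and uniformly in $y$,
\begin{equation}\label{w2}
e^{-2s}\int_\Sg f\,e^{4w_{s,y}}\to2\pi\delta^2f(y)\qquad\text{as }s\to\infty.
\end{equation}
Given $c\in Y$, put $v_i=0$ if $c_i=0$, and otherwise
\[
v_i(x)=\log\int_{\gamma_i}\exp\bigl(4w_{|c_i|,y}(x)\bigr)\,d\nu^i_{c_i}(y).
\]
Then $v_i\ge0$, and $v_i=0$ outside $U_i$. We define
\[
\varphi_1=v_1-\tfrac12v_2,\qquad\varphi_2=v_2-\tfrac12v_1,\qquad\Phi(c)=(\varphi_1-\ov\varphi_1,\ \varphi_2-\ov\varphi_2).
\]
By dominated convergence, the map $(s,y)\mapsto e^{4w_{s,y}}$ is continuous with values in $H^1\cap C^0$, and it equals $1$ for $s=0$. Hence $\Phi$ is continuous, also at points where some $c_i$ vanishes.

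\smallskip
(i) Let $c_i\ne0$. At almost every point, $\n v_i$ is a convex combination of the vectors $4\n w_{|c_i|,y}$, where $y$ runs over the at most $k_i$ atoms of $\nu^i_{c_i}$. Likewise $v_i\le4\sum_yw_{|c_i|,y}$. Since $\varphi_i=v_i$ on $U_i$, the estimates \eqref{w1} give
\[
\int_\Sg|\n v_i|^2\le32\pi k_i|c_i|+C,\qquad\ov\varphi_i\le\ov v_i\le C,\qquad\log\int_\Sg e^{\varphi_i-\ov\varphi_i}\ge2|c_i|-C.
\]
These bounds also hold if $c_i=0$, the last one by Jensen's inequality. At almost every point one of $\n v_1,\n v_2$ vanishes, so $Q(\varphi_1,\varphi_2)=\frac14(|\n v_1|^2+|\n v_2|^2)$. Therefore
\[
J(\Phi(c))\le\sum_{i=1}^2(8\pi k_i-2\rho_i)|c_i|+C,
\]
and both coefficients are negative.

\smallskip
(ii) Let $c_i\ne0$. On $U_i$ we have $e^{\varphi_i}=e^{v_i}$, while elsewhere $0<e^{\varphi_i}\le1=e^{v_i}$. Thus $|e^{\varphi_i}-e^{v_i}|\le1$ on $\Sg$. Integrating \eqref{w2} against $\nu^i_{c_i}$, for $f=1,q,\dots,q^{k_i}$, we find
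\[
F_i(\Phi(c))-m_{k_i}(\nu^i_{c_i})\to0\qquad\text{as }|c_i|\to\infty,
\]
uniformly in the other component of $c$. By \eqref{nu}, $\langle F_i(\Phi(c)),c_i\rangle>0$ once $|c_i|$ is large enough.

\smallskip
(iii) Let $c\in V_0\setminus\{0\}$ and $\theta\in G$. The map $\theta$ preserves $\gamma_1$. Since it fixes $c$, the image of $\nu^1_{c_1}$ under $\theta$ has the same first $k_1$ moments as $\nu^1_{c_1}$. By uniqueness the two measures coincide. As $\theta$ is an isometry, $v_1\circ\theta=v_1$. Finally $v_2=0$ and $\Phi(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{A lemma of Borsuk--Ulam type}
Let $V$ be as in \eqref{split} and let $n_j=\dim V_j$. The group $G$ acts freely on
\[
P=\Sp^{n_1+n_3}\times\Sp^{n_2},\qquad(\sigma,\tau)\cdot(x,y)=(\sigma x,\tau y).
\]
Let $B$ be a closed ball in $V_0$ centered at the origin, on which $G$ acts trivially. If $V_0=\{0\}$, then $B$ is a point and $\partial B=\emptyset$. Note that $\dim(P\times B)=\dim V$. Statements like the next one are familiar in equivariant topology, see \cite{fh,ramos}, and the proof is the standard parity argument for the Borsuk--Ulam theorem \cite{barany}.

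\begin{lem}\label{bu}
Let $f:P\times B\to V$ be continuous and equivariant, with $\langle f(p,c),c\rangle>0$ for all $(p,c)\in P\times\partial B$. Then $f$ has a zero.
\end{lem}

\begin{proof}
Equivariant maps $P\times B\to V$ are the sections of the vector bundle
\[
(P\times B\times V)/G\to(P/G)\times B.
\]
The base is a compact manifold whose dimension equals the rank. So a section with no zero on the boundary has a well-defined number of zeros modulo two, counted after a small transverse perturbation. This number is invariant under homotopies with no zero on the boundary \cite[Chapter 5]{hirsch}.

Write the points of the two spheres as $x=(x_0,x',x'')\in\R\times V_1\times V_3$ and $y=(y_0,y')\in\R\times V_2$. The map
\[
f_0(x,y,c)=(c,\ x',\ y',\ y_0x'')\in V_0\oplus V_1\oplus V_2\oplus V_3
\]
is equivariant. It vanishes exactly when $c,x',y',x''$ are all zero and $x_0,y_0\in\{\pm1\}$. These four zeros are nondegenerate and form one orbit, so the corresponding section has a single, transverse zero. On $P\times\partial B$ both $f_0$ and $f$ have positive scalar product with $c$, so the linear homotopy between them does not vanish there. Hence the section given by $f$ has a zero too.
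\end{proof}

\subsection{Conclusion}
Assume by contradiction that \eqref{toda} has no solution, so that Lemma \ref{fill} applies. Let $a$ be as in Proposition \ref{lower}, and let $B=\{c\in Y:|c|\le R\}$, with $R$ so large that Proposition \ref{test}(ii) holds on $\partial B$.

\medskip
\noindent\textbf{Case 1: positive genus.} Enlarging $R$, we have $\Phi(\partial B)\subseteq\{J<a\}$. By Lemma \ref{fill}, $\Phi|_{\partial B}$ extends to a map $\Psi:B\to\{J<a\}$. Then $f=F\circ\Psi:B\to V=Y$ has no zero. By Brouwer's theorem, the map $-Rf/|f|$ has a fixed point $c$. This point lies on $\partial B$, and $F(\Phi(c))=f(c)$ is a negative multiple of $c$. This contradicts Proposition \ref{test}(ii).

\medskip
\noindent\textbf{Case 2: the sphere.} Let $M=P\times B$ and $n=\dim V=\dim M$, and let $K$ be the constant in \eqref{K}. Neither $n$ nor $K$ depends on $R$, so by Proposition \ref{test}(i) we can enlarge $R$ until
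\[
J(\Phi(c))<a-(n+1)K\qquad\text{for all }c\in\partial B.
\]
On $\partial M=P\times\partial B$ define $\Psi(p,c)=\Phi(c)$. This map is equivariant by Proposition \ref{test}(iii).

Triangulate the compact manifold $M/G$ and lift the triangulation to $M$. Then $G$ permutes the simplices freely and $\partial M$ is a subcomplex. For $j=-1,0,\dots,n$, let $M_j$ be the union of $\partial M$ and of all simplices of dimension at most $j$. We claim that $\Psi$ has a continuous equivariant extension to $M_j$ such that
\begin{equation}\label{ind}
J\circ\Psi<a-(n-j)K\qquad\text{on }M_j.
\end{equation}
For $j=-1$ this is our choice of $R$. Suppose that it holds for $j-1$. In each orbit of $j$-simplices not contained in $\partial M$ select one simplex. By Lemma \ref{fill}, $\Psi$ extends over it with values in $\{J<a-(n-j+1)K\}$. On the other three simplices of the orbit define $\Psi$ by equivariance. This agrees with the values already assigned on their faces, and by \eqref{K} it raises the bound by at most $K$. So \eqref{ind} holds for $j$.

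For $j=n$ we obtain an equivariant map $\Psi:M\to\{J<a\}$. Then $f=F\circ\Psi:M\to V$ is equivariant, and it has no zero by Proposition \ref{lower}. On $\partial M$ we have $c_2=0$, so Proposition \ref{test}(ii) gives
\[
\langle f(p,c),c\rangle=\langle F_1(\Phi(c)),c_1\rangle>0.
\]
This contradicts Lemma \ref{bu}, and Theorem \ref{main} is proved.\qed

\end{document}
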